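\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{agreement}[theorem]{Agreement}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Minimax averaging of bounded numbers]{Minimax averaging of bounded numbers under local privacy and with one bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the worst-case variance with which a number in $[-1,1]$ can be reported under $\eps$-local differential privacy, or by one bit and shared randomness. Both problems are treated as convex zero-sum games. For every $\eps$, an optimal private mechanism mixes randomized responses on two consecutive alphabet sizes, and its variance is the sharp minimax constant for averaging $n$ numbers, even among biased and interactive protocols. We give this constant in closed form for $\eps\leq1.39$ and find its exact asymptotics as $\eps\to\infty$. The one-bit problem of Ben-Basat, Mitzenmacher and Vargaftik with unrestricted shared randomness is solved completely: on $[0,1]$ the optimal cost is $1/(2(e^2-1))$ without bias and $1/(8e)$ with bias. In particular, subtractive dithering is not optimal.
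\end{abstract}
\maketitle

\section{Introduction}

A basic task in distributed statistics is to average bounded numbers that remain with their owners. Under local differential privacy the order of the error is well understood (see \cite{DJW}), but much less is known about the best constant. Suppose that the owner of $x\in[-1,1]$ publishes a random number $Y$ with law $P_x$. We consider the \emph{minimax variance problem}
\begin{align}\label{eq prob}
V(\eps)=\inf_{(P_x)}\ \sup_{|x|\leq1}\Var_x\{Y\},
\end{align}
where the infimum is subject to $\E_x\{Y\}=x$ and $P_x\leq e^{\eps}P_{x'}$ for all $x,x'$. We also consider the version in which only one bit may be sent. What makes \eqref{eq prob} hard is that the set of outputs is unknown and that every input brings its own constraint. Unlike a sphere, an interval has no symmetry that makes all inputs alike.

We obtain two main results. The first concerns \eqref{eq prob}. For every $\eps$ the infimum is attained by quantizing $x$ at random and applying randomized response, and only two consecutive numbers of quantization levels are needed. The minimax mean squared error for the average of $n$ inputs is $(1+o(1))V(\eps)/n$, whatever interaction and estimators are allowed. For $\eps\leq1.39$ we find both the value and an optimal mechanism explicitly. For larger $\eps$ we do not have a closed form. There we give a variational formula, a linear program with an error bound, and the sharp asymptotics $V(\eps)\sim Ce^{-2\eps/3}$, where $C\approx1.222$.

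The second result is the exact solution of the one-bit problem with shared randomness. We solve it for unbiased schemes at every privacy level, including no privacy, and for biased schemes without privacy.

The method is adapted from Gad and Matom\"aki \cite{GM}. They maximize the variance of a stopped diffusion by writing
\begin{align}\label{eq var}
\Var\{Y\}=\inf_c\E\{(Y-c)^2\}.
\end{align}
This produces a convex zero-sum game, which they solve by mixing two pure strategies in the proportion that gives the right mean. Here the input $x$ takes the place of the centre $c$. By \eqref{eq var}, unbiasedness at interior points can be dropped and later restored, at no cost, by mixing two laws. What remains is a game with a single side condition. Good strategies for the opponent in this game give the lower bounds, for one user as well as for $n$ users.

Some smaller findings are worth recording. The usual two-point mechanism is not optimal in \eqref{eq prob} for any $\eps$. One bit is enough to attain $V(\eps)$ exactly when $\eps\leq\eps_1\approx0.712$. In all the explicit cases, a least favourable law is a truncated Student density with two degrees of freedom, together with two atoms.

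Work on \eqref{eq prob} starts from the mechanism of Duchi, Jordan and Wainwright \cite{DJW}, which rounds $x$ at random to $\pm1$ and applies Warner's randomized response \cite{Warner}. Wang et al.\ \cite{Wang} introduced the piecewise and hybrid mechanisms in order to lower the worst-case variance. Further families were proposed and tuned in \cite{Li,Zhao,Zheng}, and Chaudhuri, Guo and Rabbat \cite{CGR} optimize numerically over finite alphabets. To our knowledge, $V(\eps)$ had not been determined for any $\eps$. The closest optimality theorem is that of Asi, Feldman and Talwar \cite{AFT}, for unbiased non-interactive protocols with inputs on a Euclidean sphere. In dimension one it concerns the inputs $\pm1$. For divergence criteria on finite input sets, the structure of optimal mechanisms is described in \cite{KOV,GNCI}. The one-bit problem on $[0,1]$ was posed by Ben-Basat, Mitzenmacher and Vargaftik \cite{BMV}. They placed the unbiased cost between $1/16$ and $1/12$, the latter being the cost of subtractive dithering \cite{Roberts}. For the biased cost they gave bounds that are close but do not meet.

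Section \ref{sec setting} fixes the setting and separates three cases, and Section \ref{sec results} states the result for each. The proofs occupy Sections \ref{sec proof} and \ref{sec bit}. Section \ref{sec special} determines when one bit suffices and treats the limit $\eps\to\infty$. Section \ref{sec examples} contains an algorithm for general $\eps$ and a numerical comparison.

\section{Setting and problem formulation}\label{sec setting}

\begin{agreement}
Unless stated otherwise, $0<\eps<\infty$. We write
\[K=e^\eps-1,\qquad \kappa=\tanh(\eps/2)=\frac{e^\eps-1}{e^\eps+1}.\]
A family of probability laws on $\R$ with finite second moments is \emph{private} if $P\leq e^\eps P'$ for any two of its members. A \emph{mechanism} is a Markov kernel $(P_x)$ from $[-1,1]$ to $\R$, and $Y$ denotes its output. It is \emph{unbiased} if $\E_x\{Y\}=x$ for all $x$. Its \emph{cost} is $\sup_x\E_x\{(Y-x)^2\}$.
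\end{agreement}

Thus $V(\eps)$ is the infimum of the costs of private unbiased mechanisms. It is finite, since the mechanism of \cite{DJW}, which outputs $\pm1/\kappa$ with probabilities $(1\pm\kappa x)/2$, has cost $\kappa^{-2}$.

\begin{definition}\label{def protocol}
A \emph{private protocol} assigns to the inputs $x_1,\dots,x_n\in[-1,1]$ a transcript $Z$ with density $\prod_iq_i(z,x_i)$ with respect to a fixed $\sigma$-finite measure. We require $0\leq q_i(\cdot,x)\leq e^\eps q_i(\cdot,x')$ almost everywhere, for all $i,x,x'$. The \emph{risk} of an estimator $\hat\theta(Z)$ is
\[\sup_{x_1,\dots,x_n}\E\Big\{\Big(\hat\theta(Z)-\frac1n\sum_ix_i\Big)^2\Big\}.\]
The infimum of the risk over all private protocols and estimators is $R_n(\eps)$.
\end{definition}

This is the usual product form of a transcript: $q_i$ collects the conditional densities of all messages of user $i$ (cf.\ \cite{DR}). It allows public randomness and repeated, adaptively chosen questions to the same user.

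\begin{definition}
A \emph{one-bit mechanism} has an output $Y$ that is a function of a seed $\Theta$ and a bit $S\in\{-1,1\}$. The law of $\Theta$ does not depend on $x$, while the conditional law of $S$ may depend on $x$ and $\Theta$. The mechanism has \emph{level $\eps$} if, for each value of the seed, the laws of $S$ for different $x$ form a private family. Here we also allow $\eps=\infty$, which means no restriction, and then put $\kappa=1$.
\end{definition}

\subsection{Private families and window mechanisms}

\begin{lemma}\label{lemma base}
For a private family $(P_x)$ there is a measure $\nu$ such that $\nu\leq P_x\leq e^\eps\nu$ for all $x$.
\end{lemma}

\begin{proof}
Take densities $p_x$ with respect to one member of the family, and let $p$ be the essential infimum of the family $(p_x)$. Each $e^{-\eps}p_x$ is an almost everywhere lower bound for this family. Hence $p\leq p_x\leq e^\eps p$.
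\end{proof}

Let $L>1$, and let $g$ be non-decreasing, non-constant and square integrable on $(0,L)$. For $0\leq s\leq L-1$ let $U_s$ have the density
\[\frac{1+K\mathbf 1_{[s,s+1)}(u)}{L+K},\qquad 0<u<L.\]
Denote the mean and variance of $g(U_s)$ by $m(s)$ and $v(s)$. The function $m$ is continuous and non-decreasing, and $m(0)<m(L-1)$. After an affine change of $g$ its range is $[-1,1]$. On input $x$ we then output $g(U_s)$, where $s=s(x)$ is the smallest solution of $m(s)=x$. We call this a \emph{window mechanism}. It is private and unbiased, and its cost is at most
\[J(L,g):=\frac{4\max_sv(s)}{(m(L-1)-m(0))^2}.\]
Linear $g$ gives the piecewise mechanisms of \cite{Wang,Zhao}.

Recall that \emph{randomized response on $k$ letters} reports the true letter with probability $e^\eps/(k+K)$ and each other letter with probability $1/(k+K)$.

\begin{lemma}\label{lemma rr}
A window mechanism can be run as follows. Draw a seed whose law does not depend on $x$. The seed determines a number $k\in\{\lfloor L\rfloor,\lceil L\rceil\}$ and a non-decreasing map from $[-1,1]$ to $\{0,\dots,k-1\}$. Apply randomized response to the image of $x$, and output a function of the seed and the reported letter.
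\end{lemma}

\begin{proof}
Let $\Theta$ be the fractional part of $U_s$. For $\theta\in(0,1)$, the number $k(\theta)$ of points of $\theta+\mathbb Z$ in $(0,L)$ is $\lfloor L\rfloor$ or $\lceil L\rceil$. Exactly one of these points lies in $[s,s+1)$. So $\Theta$ has density $(k(\theta)+K)/(L+K)$, which does not involve $s$. Given $\Theta$, the integer part of $U_s$ is a randomized response with true letter $\lceil s-\Theta\rceil$.
\end{proof}

\subsection{The three cases}
We minimize the cost over the following classes.
\begin{enumerate}[C{a}se (I)]
\item All private unbiased mechanisms. The value is $V(\eps)$.
\item Unbiased one-bit mechanisms of level $\eps\in(0,\infty]$. The value is $V_1(\eps)$.
\item All one-bit mechanisms, biased or not. The value is $B_1$.
\end{enumerate}
For inputs in $[0,1]$, all values are to be divided by $4$.

\section{Results}\label{sec results}

\subsection{Case (I): private messages of any length}

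For $0<\beta\leq\kappa$ put
\begin{align}\label{eq W}
W(\beta)=\frac1\kappa\left(\tanh\beta+\frac{1-\tanh^2\beta}{\kappa-\beta+\tanh\beta}\right)-1.
\end{align}
Let $\eps_1\approx0.712$ and $\eps_2\approx1.393$ be the unique roots of
\[\tanh(\eps/2)=\tfrac12\log(1+2e^{-\eps})\quad\text{and}\quad\frac{3}{e^\eps+1}+\log(1+2e^{-\eps})=1,\]
respectively.

\begin{theorem}\label{theo main}
Let $0<\eps<\infty$.
\begin{enumerate}[(A)]
\item We have $V(\eps)=\min_{L,g}J(L,g)$. In particular, there is an optimal mechanism that mixes randomized responses on at most two consecutive alphabet sizes, as in Lemma \ref{lemma rr}.
\item For every $n$, the smallest risk over all private protocols and all unbiased estimators equals $V(\eps)/n$. When biased estimators are admitted,
\[\lim_{n\to\infty}nR_n(\eps)=V(\eps).\]
\item Let $\beta^*=\min\{\kappa,\frac12\log(1+2e^{-\eps})\}$. Then $V(\eps)\geq W(\beta^*)$, and
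\[V(\eps)=W(\beta^*)\qquad\text{for all }\eps\leq\eps_2.\]
For $\eps\leq\eps_1$ this reads $V(\eps)=\kappa^{-1}\coth\kappa-1$.
\end{enumerate}
\end{theorem}

An optimal mechanism for part (C) is constructed in Proposition \ref{prop build}. Part (B) shows that the constraints in \eqref{eq prob} lose nothing asymptotically: it is enough to let every user run one optimal mechanism and to average the reports.

\subsection{Case (II): one bit, no bias}

\begin{theorem}\label{theo II}
For $0<\eps\leq\infty$ we have $V_1(\eps)=\kappa^{-1}\coth\kappa-1$. The following mechanism is optimal. Let $a=1/\sinh\kappa$ and let $\Theta$ be uniform on $[-\kappa,\kappa]$. Send $S=\sgn(x-a\sinh\Theta)$ with probability $(1+\kappa)/2$, and the opposite sign otherwise. Output
\begin{align}\label{eq decoder}
Y=aSe^{S\Theta}.
\end{align}
\end{theorem}

Since $\coth\kappa<1/\kappa+\kappa/3$, this cost is below $\kappa^{-2}-\frac23$. It therefore improves on the two-point mechanism for every $\eps$. For $\eps=\infty$ and inputs in $[0,1]$ the cost is $1/(2(e^2-1))\approx0.0783$, against $1/12\approx0.0833$ for subtractive dithering.

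\subsection{Case (III): one bit, bias allowed}

\begin{theorem}\label{theo III}
We have $B_1=1/(2e)$. The following mechanism is optimal. Let $a=e^{-1/2}$, and obtain $\Theta$ by clipping a uniform variable on $[-1,1]$ to $[-\frac12,\frac12]$. Send $S=\sgn(x-a\sinh\Theta)$, breaking ties arbitrarily, and decode by \eqref{eq decoder}.
\end{theorem}

On $[0,1]$ the value is $1/(8e)\approx0.04598$.

\section{Proof of Theorem \ref{theo main} (Case (I))}\label{sec proof}

We write $V=V(\eps)$. We first construct the strategies of the opponent that give the explicit lower bounds, and then set up the game for general $\eps$.

\subsection{Preliminaries I --- an auxiliary estimation problem}\label{subsec aux}

Let $0<\kappa\leq1$, $a>0$ and $0<\beta\leq\kappa$. Put
\[t=\tanh\beta<\kappa,\qquad b=a\sinh\beta,\qquad z=\frac{a}{(\kappa-t)\cosh\beta}.\]
Then $b/z=(\kappa-t)t/(1-t^2)<1$. Let $\xi$ be a random variable whose law has the density
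\[p(u)=\frac{a^2}{2\kappa(a^2+u^2)^{3/2}},\qquad |u|<b,\]
of total mass $t/\kappa$, and atoms of mass $(\kappa-t)/(2\kappa)$ at $z$ and $-z$. The substitution $u=a\sinh\tau$ gives
\begin{align}\label{eq second}
\E\{\xi^2\}=\frac{a^2(\beta-t)}{\kappa}+\frac{\kappa-t}{\kappa}z^2.
\end{align}
This choice rests on a known property of Student's law with two degrees of freedom (see \cite{Jones} for this law). Suitably scaled, its mean distance from $c$ is $\sqrt{a^2+c^2}$, the function that appears in Scarf's bound \cite{Scarf}.

\begin{lemma}\label{lemma H}
The function $H(c)=\kappa\int_{-b}^b|c-u|p(u)\,du$ satisfies
\[H(c)\leq\sqrt{a^2+c^2}-\frac a{\cosh\beta},\]
with equality for $|c|\leq b$. For $|c|\geq b$ we have $H(c)=t|c|$.
\end{lemma}

\begin{proof}
For $|c|\geq b$ the formula follows from the symmetry of $p$. The inequality is then the Cauchy--Schwarz inequality, since $t^2+\cosh^{-2}\beta=1$, and it is an equality at $c=\pm b$. On $(-b,b)$ both sides have second derivative $a^2(a^2+c^2)^{-3/2}$, so they coincide there.
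\end{proof}

The next lemma says that a private observation explains at most $a^2$ of the variance of $\xi$.

\begin{lemma}\label{lemma mmse}
Suppose that $\kappa+2t\leq1$. Let $Y$ be the output of a private mechanism whose input is a function of $\xi$. Then
\begin{align}\label{eq mmse}
\E\{(Y-\xi)^2\}\geq\E\{\xi^2\}-a^2.
\end{align}
\end{lemma}

\begin{proof}
Define
\[\varphi_u(y)=y^2-2uy+\begin{cases}-a^2,&|u|<b,\\ a^2(\kappa+t)/(\kappa-t),&|u|=z.\end{cases}\]
At $u=\xi$ the last term has mean $a^2$. Thus \eqref{eq mmse} is equivalent to $\E\{\varphi_\xi(Y)\}\geq0$, and $\E\{\varphi_\xi(y)\}=y^2+a^2$ for fixed $y$.

Take $\nu$ from Lemma \ref{lemma base} and put $\nu'=\nu/(1-\kappa)$. Then $(1-\kappa)\nu'\leq P_x\leq(1+\kappa)\nu'$, and hence
\[\int\varphi_u\,dP_x\geq\int(\varphi_u-\kappa|\varphi_u|)\,d\nu'\qquad\text{for all }u,x.\]
By Fubini's theorem it is enough to show that
\begin{align}\label{eq pointwise}
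\kappa\,\E|\varphi_\xi(y)|\leq y^2+a^2\qquad\text{for all }y.
\end{align}

By symmetry and continuity we may assume $y>0$. Put $c=(y^2-a^2)/(2y)$, so that $2y\sqrt{a^2+c^2}=y^2+a^2$. The left side of \eqref{eq pointwise} equals
\[2yH(c)+\max\Big\{\frac{2ay}{\cosh\beta},\,D(y)\Big\},\qquad D(y)=(\kappa-t)y^2+(\kappa+t)a^2.\]
By Lemma \ref{lemma H},
\begin{align}\label{eq branch1}
2yH(c)+\frac{2ay}{\cosh\beta}\leq y^2+a^2,
\end{align}
with equality when $|c|\leq b$, that is, when $ae^{-\beta}\leq y\leq ae^\beta$. It remains to prove
\begin{align}\label{eq branch2}
2yH(c)+D(y)\leq y^2+a^2.
\end{align}
For $y\geq ae^\beta$ the left side is $\kappa(y^2+a^2)$. For $y\leq ae^{-\beta}$ it is $(\kappa-2t)y^2+(\kappa+2t)a^2$. In both ranges \eqref{eq branch2} holds. Comparing with the equality in \eqref{eq branch1}, we get $D(y)\leq2ay/\cosh\beta$ at $y=ae^{\pm\beta}$. Since $D$ is convex, the same is true between these two points, and there \eqref{eq branch2} follows from \eqref{eq branch1}.
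\end{proof}

\begin{lemma}\label{lemma lower}
Let $\Delta=\kappa-\beta+t$ and $a=1/(\Delta\cosh\beta)$, so that $b=t/\Delta\leq1$. Put $X=\xi$ if $|\xi|<b$, and $X=\sgn\xi$ otherwise. If the output of an unbiased mechanism with input $X$ satisfies \eqref{eq mmse}, then the cost of the mechanism is at least $W(\beta)$.
\end{lemma}

\begin{proof}
Since $\E\{Y\mid\xi\}=X$, we have
\[\E\{(Y-\xi)^2\}=\E\{(Y-X)^2\}+\frac{\kappa-t}{\kappa}(z-1)^2.\]
By \eqref{eq second} and \eqref{eq mmse},
\begin{align*}
\E\{(Y-X)^2\}&\geq-\frac{a^2\Delta}{\kappa}+\frac{\kappa-t}{\kappa}(2z-1)\\
&=\frac1\kappa\Big(t+\frac{2a}{\cosh\beta}-a^2\Delta\Big)-1=W(\beta).\qedhere
\end{align*}
\end{proof}

\subsection{Preliminaries II --- a game with one side condition}

Let $N\geq1$ and consider the centres $c_j=-1+2j/N$, $0\leq j\leq N$. The designer chooses a private family $Q_0,\dots,Q_N$ whose means $m_0,\dots,m_N$ satisfy $m_N-m_0=2$. The opponent chooses $j$ and receives
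\[A_j=\int(y-c_j)^2\,Q_j(dy).\]
Nothing is required of the intermediate means. The following lemma is the step that uses the idea of \cite{GM}.

\begin{lemma}\label{lemma mix}
If $m_N-m_0=2$ and $\max_jA_j\leq w$, then there is a private unbiased mechanism of cost at most $(\sqrt w+2/N)^2$.
\end{lemma}

\begin{proof}
For $x\in[-1,1]$ the number $m_0+1+x$ belongs to $[m_0,m_N]$. Take the first $j$ such that $m_j\neq m_{j+1}$ and this number lies in the closed interval between them. Let $Q$ be the mixture of $Q_j$ and $Q_{j+1}$ with mean $m_0+1+x$. Under each of these two laws, the mean of $(y-c_j)^2$ is at most $(\sqrt w+2/N)^2$. By \eqref{eq var} the variance of $Q$ obeys the same bound.

Let $P_x$ be $Q$ translated by $-(m_0+1)$. Mixtures of members of a private family form a private family, and the translation does not depend on $x$.
\end{proof}

\begin{proposition}\label{prop game}
Let $0<V'<V$. There are $N$, a probability vector $\pi$ with $\pi_0,\pi_N>0$, and $\lambda\in\R$ such that every private family $Q_0,\dots,Q_N$ satisfies
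\begin{align}\label{eq dual}
\sum_j\pi_jA_j-2\lambda(m_N-m_0-2)\geq V'.
\end{align}
\end{proposition}

\begin{proof}
Choose $w\in(V',V)$ and $N$ with $\sqrt w+2/N<\sqrt V$. Let $\mathcal C$ be the set of vectors $(u_0,\dots,u_N,d)$ for which some private family has $A_j\leq u_j$ for all $j$ and $m_N-m_0-2=d$. Mixing two families index by index shows that $\mathcal C$ is convex. By Lemma \ref{lemma mix} it does not contain $(w,\dots,w,0)$. Hence there is $(\pi,\lambda)\neq0$ with
\[\sum_j\pi_ju_j-2\lambda d\geq w\sum_j\pi_j\qquad\text{on }\mathcal C.\]
Each $u_j$ can be increased freely, so $\pi\geq0$. Scaling an unbiased mechanism shows that $d$ takes both signs, so $\pi\neq0$. Normalize $\pi$ to have sum one. Finally, multiply $\pi$ and $\lambda$ by $V'/w$ and divide the missing mass equally between $\pi_0$ and $\pi_N$. Since $A_0,A_N\geq0$, this gives \eqref{eq dual}.
\end{proof}

\subsection{Optimal strategies and the proof of the main theorem}

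We now construct the mechanisms that meet the bound of Lemma \ref{lemma lower}.

\begin{proposition}\label{prop build}
Let $\beta>0$ and $\gamma\geq0$. Put $t=\tanh\beta$, $t_0=(1-\kappa)/2$, $\Delta=t+\gamma$ and $r=\gamma^2/(1-t^2)$. Suppose that
\begin{align}\label{eq cond}
\gamma-r(t-t_0)=\kappa-\beta\qquad\text{and}\qquad2\gamma\leq1-t.
\end{align}
Then there is a private unbiased mechanism of cost
\[\frac1\kappa\Big(t+\frac{1-t^2}{\Delta}\Big)-1.\]
\end{proposition}

\begin{proof}
Put $a=1/(\Delta\cosh\beta)$, $b=a\sinh\beta=t/\Delta$ and $y_\pm=ae^{\pm\beta}=(1\pm t)/\Delta$. Define $q$ by $2q=\gamma-r(1+t)$. The inequality in \eqref{eq cond} gives $q\geq0$ and $y_+\geq2$.

Let $\sigma$ be the symmetric measure with density $1/(2|y|)$ on $y_-<|y|<y_+$, and with atoms of mass $r$ at $0$, mass $q$ at each of $\pm y_-$, and mass $q+r$ at each of $\pm y_+$. We take
\[P_x=\sigma/K+\rho_x,\qquad0\leq\rho_x\leq\sigma.\]
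This guarantees $P_x\leq e^\eps P_{x'}$.

\begin{enumerate}[1.]
\item \emph{Definition of $\rho_x$.} Let $x=a\sinh\tau$ with $|\tau|\leq\beta$. Then $\rho_x$ consists of the atoms of $\sigma$ at $0$ and $\pm y_-$, and of the continuous part of $\sigma$ on $(-ae^{-\tau},ae^\tau)$. Its mass is $k=\beta+2q+r$, and its first moment is $a\sinh\tau=x$.

To continue beyond $x=b$, move the atom at $-y_-$ gradually to $y_+$, and afterwards move the atom at $0$ gradually to $y_+$. Index the resulting measures by their first moments. The last one is the restriction of $\sigma$ to $(0,\infty)$, and its first moment is
\[b+q(y_++y_-)+ry_+=\frac{t+2q+r(1+t)}{\Delta}=1.\]
For $x<-b$ use reflection.

\item \emph{Mass and mean.} We have $\sigma(\R)=2k+r$, $1+2/K=1/\kappa$ and $1/K=t_0/\kappa$. By \eqref{eq cond},
\[P_x(\R)=\frac{k+t_0r}{\kappa}=\frac{\beta+\gamma-r(t-t_0)}{\kappa}=1.\]
Since $\sigma$ is symmetric, $P_x$ has mean $x$.

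\item \emph{The variance is largest at $x=1$.} Let $M(x)$ be the second moment of $P_x$. On $[-b,b]$ it equals a constant plus $\frac12a^2\cosh2\tau=\frac12a^2+x^2$, so the variance is constant there. During the first transfer $M'(x)=y_+-y_-=2b\leq2x$, so the variance does not increase. During the second transfer $M'(x)=y_+\geq2\geq2x$, so it does not decrease. The second transfer occupies an $x$-interval of length $ry_+$, and $ry_+y_-=\gamma^2/\Delta^2=(1-b)^2$. Therefore
\[M(1)-M(b)=2b(1-b)+(y_+-2b)ry_+=1-b^2.\]
So the variances at $b$ and $1$ agree, and the cost is $M(1)-1$.

\item \emph{The value.} As $\rho_1$ is the restriction of $\sigma$ to $(0,\infty)$,
\[\kappa M(1)=\int_{(0,\infty)}y^2\,d\sigma=\frac{t+2q(1+t^2)+r(1+t)^2}{\Delta^2}.\]
Substituting $q$ and $r$, the numerator becomes $t+\gamma(1+t^2)+t\gamma^2$. This equals $t\Delta^2+(1-t^2)\Delta$.\qedhere
\end{enumerate}
\end{proof}

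\begin{proof}[Proof of Theorem \ref{theo main}(A)]
We know that $V\leq J(L,g)$ for all $L$ and $g$. We look for a pair with $J\leq V$.

\begin{enumerate}[1.]
\item Take private unbiased mechanisms whose costs tend to $V$, and the corresponding measures from Lemma \ref{lemma base}. All second moments are uniformly bounded. Along a subsequence these measures converge weakly to some $\nu$. For each fixed $x$, the output laws converge along a further subsequence to a law $P_x$ with $\nu\leq P_x\leq e^\eps\nu$. By uniform integrability $P_x$ has mean $x$, and by Fatou's lemma its variance is at most $V$.

\item Since $P_1\neq P_{-1}$, we have $e^{-\eps}<\nu(\R)<1$. Hence $\nu(\R)=L/(L+K)$ for some $L>1$. Write $\nu$ as the image of $du/(L+K)$ under a non-decreasing function $g$ on $(0,L)$. This function is non-constant and square integrable. Fix $x$. Then $P_x$ is the image under $g$ of a density $(1+Kf)/(L+K)$ with $0\leq f\leq1$ and $\int f=1$. Monotonicity gives $\int_0^1g\leq\int gf\leq\int_{L-1}^Lg$, so that $m(0)\leq x\leq m(L-1)$.

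\item Let $s$ be any solution of $m(s)=x$ and put $h=f-\mathbf 1_{[s,s+1)}$. Then $\int h=\int gh=0$. Also $h\leq0$ on the window and $h\geq0$ outside it. If $0<s<L-1$, then $(g-g(s))(g-g(s+1))h\geq0$, and so $\int g^2h\geq0$. If $s=0$, the non-negative function $(g-g(1))h$ has integral zero. It therefore vanishes almost everywhere, and $\int g^2h=0$. The case $s=L-1$ is symmetric. In all cases $v(s)\leq V$.

\item Choose $s_-<s_+$ with $m(s_\pm)=\pm1$. By the previous step, $v\leq V$ on $[s_-,s_+]$. Restricting $g$ to $(s_-,s_++1)$ and shifting the argument gives a pair $(\tilde L,\tilde g)$. Put $\alpha=(\tilde L+K)/(L+K)\leq1$. For $s\in[s_-,s_+]$, the law of $g(U_s)$ is a mixture of the corresponding law for $(\tilde L,\tilde g)$, with weight $\alpha$, and a law that does not depend on $s$. So the means for the new pair span an interval of length $2/\alpha$, and by \eqref{eq var} its variances are at most $V/\alpha$. Hence $J(\tilde L,\tilde g)\leq\alpha V\leq V$.\qedhere
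\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo main}(B)]
Averaging $n$ independent outputs of an optimal mechanism gives an unbiased estimator with risk $V/n$. For the converse we combine Proposition \ref{prop game} with the conditional independence of inputs given a transcript. The bias is handled in the manner of Hodges and Lehmann \cite{HL}.

\begin{enumerate}[1.]
\item Fix $0<V'<V$ and $0<\eta<1$. Take $\pi$ and $\lambda$ from Proposition \ref{prop game}, and regard $\pi$ as a law on the centres. For $|h|\leq h_0:=\eta\min\{\pi_0,\pi_N\}$ put
\[\pi^h=\pi+h(\delta_1-\delta_{-1})\geq(1-\eta)\pi.\]
Then \eqref{eq dual} holds with $\pi^h$, $\tilde\lambda=(1-\eta)\lambda$ and $\tilde V=(1-\eta)V'$ in place of $\pi$, $\lambda$ and $V'$.

\item Run a private protocol on independent inputs $X_1,\dots,X_n$ with law $\pi^h$. Define
\[G_i=\frac{\mathbf 1_{\{X_i=1\}}}{\pi^h\{1\}}-\frac{\mathbf 1_{\{X_i=-1\}}}{\pi^h\{-1\}},\qquad\xi_i=X_i+\tilde\lambda G_i,\qquad Y_i=\E\{\xi_i\mid Z\}.\]
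The variable $Y_i$ is a bounded function of $Z$. Its laws when the $i$th input is set to $c_0,\dots,c_N$ form a private family. For this family, $\E\{(Y_i-X_i)G_i\}=m_N-m_0-2$. Expanding the square and using the first step,
\[\E\{\Var\{\xi_i\mid Z\}\}=\E\{(Y_i-X_i-\tilde\lambda G_i)^2\}\geq\tilde V+\tilde\lambda^2\E\{G_i^2\}.\]

\item Let $\hat\theta$ have finite risk $R$. Put $F=n\hat\theta-\sum_iX_i$ and $G=\sum_iG_i$. By the product form in Definition \ref{def protocol}, the $X_i$ are independent given $Z$. The $G_i$ are independent and centred. Therefore
\begin{align*}
\E\{(F-\tilde\lambda G)^2\}&=\E\Big\{\Big(n\hat\theta-\sum_i\xi_i\Big)^2\Big\}\\
&\geq\sum_i\E\{\Var\{\xi_i\mid Z\}\}\geq n\tilde V+\tilde\lambda^2\E\{G^2\}.
\end{align*}
The function $\phi(h)=\E\{F\}$ is a polynomial in $h$, and $\phi'(h)=\E\{FG\}$. Since $\E\{F^2\}\leq n^2R$, we obtain
\begin{align}\label{eq n}
n^2R\geq n\tilde V+2\tilde\lambda\phi'(h),\qquad|h|\leq h_0.
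\end{align}

\item If $\hat\theta$ is unbiased, then $\phi=0$ and $nR\geq\tilde V$. In general $|\phi|\leq n\sqrt R$, so the mean value theorem gives an $h$ with $|\phi'(h)|\leq n\sqrt R/h_0$. Either $nR>V$, or $R\leq V/n$ and \eqref{eq n} yields
\[nR\geq\tilde V-\frac{2|\lambda|}{h_0}\sqrt{\frac Vn}.\]
The constants do not depend on $n$ or on the protocol. Hence $\liminf_nnR_n(\eps)\geq\tilde V$. Both claims follow on letting $V'\uparrow V$ and $\eta\downarrow0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo main}(C)]
We have
\[\tanh\big(\tfrac12\log(1+2e^{-\eps})\big)=\frac1{e^\eps+1}=t_0.\]
So $\beta=\beta^*$ satisfies $\beta\leq\kappa$ and $\kappa+2t\leq1$. Lemmas \ref{lemma mmse} and \ref{lemma lower} give $V\geq W(\beta^*)$.

For the converse, apply Proposition \ref{prop build} with $\beta=\beta^*$ and $\gamma=\kappa-\beta^*$. If $\eps\leq\eps_1$, then $\gamma=r=0$ and \eqref{eq cond} holds. If $\eps>\eps_1$, then $t=t_0$, so the equation in \eqref{eq cond} holds. In this case $\kappa=1-2t$, and the inequality in \eqref{eq cond} becomes $3t+2\beta\geq1$, which is the condition $\eps\leq\eps_2$. In both cases the cost of the mechanism is $W(\beta^*)$.
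\end{proof}

\subsection{On the notion of optimality}

The risk in Definition \ref{def protocol} treats the data as fixed, so it measures only the error caused by the protocol. If the inputs are sampled and the target is the population mean, as in \cite{DJW}, a sampling error is added and the criterion is a different one. This is why our results do not conflict with the optimality statements of \cite{DJW}.

The game also explains why interaction brings no first-order gain. An interactive protocol can learn how the inputs are distributed and adapt to it, which amounts to letting the designer move second. Proposition \ref{prop game} shows that moving second is worth nothing.

\section{Proofs of Cases (II) and (III)}\label{sec bit}

For one bit, the conclusion of Lemma \ref{lemma mmse} needs no restriction on $t$.

\begin{lemma}\label{lemma bit}
Let $0<\eps\leq\infty$, and let $\xi$ be as in Subsection \ref{subsec aux}. If $Y$ is the output of a one-bit mechanism of level $\eps$ whose input is a function of $\xi$, then \eqref{eq mmse} holds.
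\end{lemma}

\begin{proof}
The seed is independent of $\xi$, so we may fix its value. It then suffices to show that $\Var\{\E\{\xi\mid S\}\}\leq a^2$.

Let $u_0-k$ and $u_0+k$ be the infimum and supremum of $\E_x\{S\}$. Then $\E\{S\mid\xi\}=u_0+kf(\xi)$ with $|f|\leq1$. Privacy means $1\pm u_0+k\leq e^\eps(1\pm u_0-k)$, that is, $k\leq\kappa(1-|u_0|)$. The last inequality also holds when $\eps=\infty$.

Let $S'$ be a random sign with $\E\{S'\mid\xi\}=\kappa f(\xi)$. We can simulate $S$ by copying $S'$ with probability $k/\kappa$, and otherwise using an independent sign with mean $u_0/(1-k/\kappa)$. (This domination by randomized response is standard, see \cite{KOV}.) So it suffices to treat $S'$.

Put $u=\E\{S'\}$. We may assume that $|u|<1$ and, changing the sign of $S'$ if necessary, that $\E\{\xi S'\}\geq0$. Since $S'$ takes two values and $\xi$ is centred,
\begin{align}\label{eq explained}
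\Var\{\E\{\xi\mid S'\}\}=\frac{\E\{\xi S'\}^2}{1-u^2}.
\end{align}
For $|c|\leq z$ we have $\kappa\E|\xi-c|=H(c)+a/\cosh\beta$, and for $|c|>z$ we have $\kappa\E|\xi-c|=\kappa|c|$. By Lemma \ref{lemma H}, both are at most $\sqrt{a^2+c^2}$. Hence, for all $c$,
\[\E\{\xi S'\}=\kappa\E\{(\xi-c)f(\xi)\}+cu\leq\sqrt{a^2+c^2}+cu.\]
For $c=-au/\sqrt{1-u^2}$ the right side is $a\sqrt{1-u^2}$. Now use \eqref{eq explained}.
\end{proof}

\subsection{Proof of Theorem \ref{theo II} --- Case (II)}

Lemmas \ref{lemma bit} and \ref{lemma lower} with $\beta=\kappa$ give $V_1(\eps)\geq W(\kappa)=\kappa^{-1}\coth\kappa-1$.

For the stated mechanism, write $x=a\sinh\tau$ with $|\tau|\leq\kappa$. Then $\E_x\{S\mid\Theta\}=\kappa\sgn(\tau-\Theta)$, and
\[Y=a(\sinh\Theta+S\cosh\Theta),\qquad Y^2=a^2(\cosh2\Theta+S\sinh2\Theta).\]
Integrating over $\Theta$ gives $\E_x\{Y\}=a\sinh\tau=x$ and
\[\E_x\{Y^2\}=a^2\Big(\frac{\sinh2\kappa}{2\kappa}+\frac{\cosh2\tau-\cosh2\kappa}{2}\Big)=\frac{\coth\kappa}{\kappa}+x^2-1.\]
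So the variance equals the lower bound at every $x$.\qed

\subsection{Proof of Theorem \ref{theo III} --- Case (III)}

Take $\kappa=1$, $\beta=\frac12$ and $a=e^{-1/2}$. Then $z=ae^\beta=1$, so $\xi$ itself is an admissible input. Since $a^2(1+t)=1-t$, formula \eqref{eq second} gives $\E\{\xi^2\}-a^2=a^2\beta=1/(2e)$. By Lemma \ref{lemma bit}, $B_1\geq1/(2e)$.

In the stated mechanism, $\Theta$ has density $\frac12$ on $(-\beta,\beta)$ and atoms of mass $\frac14$ at $\pm\beta$. For $x=a\sinh\tau$ with $|\tau|<\beta$, the two atoms produce the outputs $\pm ae^{-\beta}$. We get $\E_x\{Y\}=x$ and
\[\E_x\{Y^2\}=a^2\Big(\frac{e^{-2\beta}}2+\frac{e^{2\tau}+e^{-2\tau}-2e^{-2\beta}}4\Big)=\frac{a^2}2+x^2.\]
Thus the mean squared error is $1/(2e)$ on $(-b,b)$, where $b=(1-e^{-1})/2$.

The threshold $a\sinh\Theta$ is the midpoint of the two possible outputs, so the mean squared error is continuous in $x$ and does not depend on how ties are broken. On $[b,1]$ it equals $\E\{(ae^\Theta-x)^2\}$. This is a convex parabola with vertex at
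\[\E\{ae^\Theta\}=\frac{3-e^{-1}}4=\frac{1+b}2.\]
Its maximum on $[b,1]$ is therefore its value at $b$, which is $1/(2e)$. The interval $[-1,-b]$ is symmetric.\qed

\section{Special cases}\label{sec special}

\subsection{When one bit is enough}

\begin{proposition}
We have $V(\eps)=V_1(\eps)$ for $\eps\leq\eps_1$, and $V(\eps)<V_1(\eps)$ for $\eps_1<\eps<\infty$.
\end{proposition}

\begin{proof}
The equality follows from Theorems \ref{theo main}(C) and \ref{theo II}. Let $\eps>\eps_1$, so that $\tanh\kappa>t_0$. Take $\beta<\kappa$ close to $\kappa$, so that $t>t_0$. The equation in \eqref{eq cond} is quadratic in $\gamma$. It has a root $\gamma\geq\kappa-\beta$ that tends to $0$ as $\beta\uparrow\kappa$, and so the inequality in \eqref{eq cond} eventually holds too. Proposition \ref{prop build} then gives $V(\eps)\leq W(\beta)$. Differentiating \eqref{eq W},
\[W'(\beta)=\frac{1-t^2}{\kappa}\Big(\frac{\kappa-\beta}{\kappa-\beta+t}\Big)^2>0\qquad\text{for }\beta<\kappa.\]
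Hence $W(\beta)<W(\kappa)=V_1(\eps)$.
\end{proof}

\subsection{Weak privacy}

\begin{theorem}\label{theo large}
We have
\[\lim_{\eps\to\infty}e^{2\eps/3}V(\eps)=\min_{0<\omega\leq\pi/2}C(\omega),\qquad C(\omega)=\frac{3\omega-\sin\omega\cos\omega}{2(3\omega)^{1/3}\sin^2\omega}.\]
If $\omega$ is a minimizer, then the window mechanisms with $L=(\omega^2K/3)^{1/3}$ and $g(u)=\sin(\omega(2u/L-1))$ are asymptotically optimal.
\end{theorem}

The minimum is about $1.222$ and is attained near $\omega=1.15$. For linear $g$ the cost is asymptotically $1/(3L^2)+4L/(3K)$, and the best choice of $L$ gives the larger constant $4^{1/3}\approx1.587$.

\begin{proof}
Put $\ell_0=(\omega^2/3)^{1/3}$ and $j=\frac12-\frac{\sin2\omega}{4\omega}\in(0,\frac12]$. Then $C(\omega)=\ell_0(1+j)/\sin^2\omega$.

\begin{enumerate}[1.]
\item \emph{Upper bound.} For the stated $L$ and $g$ we have $\int g=0$, $\int g^2=Lj$ and $\omega^2/(3L^2)=L/K$. Choose $c=g(s+\frac12)$ in \eqref{eq var}. By Taylor's formula, uniformly in $s$,
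\[\int_s^{s+1}(g-c)^2=\frac{\omega^2(1-c^2)}{3L^2}+O(L^{-3}).\]
Hence
\[v(s)\leq\frac LK(j+c^2)+\frac LK(1-c^2)+O(K^{-1})=\ell_0(1+j)K^{-2/3}+O(K^{-1}).\]
Since $m(L-1)-m(0)\to2\sin\omega$, we get $\limsup K^{2/3}J(L,g)\leq C(\omega)$.

\item \emph{A limiting inequality.} Let $\eps\to\infty$ along a sequence on which $K^{2/3}V(\eps)$ tends to its lower limit $C_*<\infty$. Take optimal mechanisms and their measures $\nu$ from Lemma \ref{lemma base}. By averaging $P_x$ with the reflection of $P_{-x}$, we may assume that $\nu$ is symmetric. Then
\[\int(1+y^2)\,d\nu=\int(y-1)^2\,d\nu\leq V(\eps).\]
So $\nu(\R)\to0$, and along a subsequence $K^{2/3}\nu$ converges weakly to a finite measure $\mu$. Let $\ell$ be its mass, $M$ its second moment, and $f$ the density of its absolutely continuous part.

Since $0\leq P_x-\nu\leq K\nu$, for all $d>0$ and $|x|\leq1$ we have
\[V(\eps)\geq\int(y^2+x^2)\,d\nu+d^2(1-\nu(\R))-K\int\big(d^2-(y-x)^2\big)^+d\nu.\]
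Average this over $x$ in a closed interval $I\subset[-1,1]$. The integral over $x\in I$ of the last integrand is at most $\frac43d^3$, and it vanishes unless $y$ is within distance $d$ of $I$. Take $d=hK^{-1/3}$, multiply by $K^{2/3}$ and pass to the limit. This gives
\[C_*\geq M+\frac{\ell}{|I|}\int_Ix^2\,dx+h^2-\frac43h^3\frac{\mu(I)}{|I|}.\]
Shrink $I$ to a point and maximize over $h>0$. For almost every $x\in[-1,1]$ we obtain $f(x)>0$ and
\begin{align}\label{eq limit}
C_*\geq M+\ell x^2+\frac1{12f(x)^2}.
\end{align}

\item \emph{Lower bound.} By \eqref{eq limit}, $C_*-M\geq\ell>0$. Define $\omega\in(0,\pi/2]$ by $C_*-M=\ell/\sin^2\omega$, and let $\ell_0$ and $j$ correspond to this $\omega$. Then \eqref{eq limit} reads
\[f(x)\geq\big(12\ell(\sin^{-2}\omega-x^2)\big)^{-1/2}.\]
Integrating against $1$ and $x^2$ over $[-1,1]$ gives
\[\ell\geq\ell_0^{3/2}\ell^{-1/2}\qquad\text{and}\qquad M\sin^2\omega\geq j\ell_0^{3/2}\ell^{-1/2}.\]
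Thus $\ell\geq\ell_0$ and $C_*\sin^2\omega\geq\ell+j\ell_0^{3/2}\ell^{-1/2}$. The right side increases in $\ell$ on $[\ell_0,\infty)$. Hence $C_*\geq C(\omega)$.\qedhere
\end{enumerate}
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Solution algorithm}

For $\eps>\eps_2$, the value and a nearly optimal mechanism can be found as follows. Optimization over finite alphabets was used in \cite{CGR}. What we add is an error bound relative to all mechanisms.

\begin{enumerate}[Step 1.]
\item Choose an even integer $N\geq1+\kappa^{-2}$, and restrict the outputs to $\frac2N\mathbb Z\cap[-N,N]$.
\item Minimize $\max_jA_j$ over private families $Q_0,\dots,Q_N$ on these outputs, subject to $m_N-m_0=2$. This is a linear program of size polynomial in $N$. Call its value $w_N$.
\item Turn the solution into an unbiased mechanism by Lemma \ref{lemma mix}.
\end{enumerate}

\begin{proposition}
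With $V=V(\eps)$,
\[\sqrt V-\frac2N\leq\sqrt{w_N}\leq\sqrt V+\frac{1+(V+1)(\sqrt V+1)}{N}.\]
In particular, for fixed $\eps$ the mechanism of Step 3 has cost $V+O(1/N)$.
\end{proposition}

\begin{proof}
The first inequality is Lemma \ref{lemma mix}. For the second, clip the output of an optimal mechanism to $[-N/2,N/2]$. This does not increase $|Y-x|$. Since $(|y|-N/2)^+\leq y^2/(2N)$, it changes each mean by at most $\eta=(V+1)/(2N)\leq\frac12$.

Restore $m_N-m_0=2$ by multiplying the output by a factor $\alpha$. Then $|\alpha-1|\leq2\eta\leq1$. The output now lies in $[-N,N]$, and its $L^2$ distance from $x$ is at most $\sqrt V+2\eta(\sqrt V+1)$. Unbiased rounding to the grid adds at most $1/N$ to this distance. All three operations preserve privacy.
\end{proof}

\subsection{The level $\eps=1$}

Here $\kappa\approx0.462$ and $\beta^*\approx0.276$. In Proposition \ref{prop build} we get $q\approx0.069$, $r\approx0.037$, $y_-\approx1.606$ and $y_+\approx2.787$. The output is either $0$ or has modulus in $[y_-,y_+]$.

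The measures $\rho_x$ are consecutive slices of $\sigma$ of equal mass. So this is a window mechanism, with $L=\sigma(\R)/\rho_x(\R)\approx2.083$. By Lemma \ref{lemma rr}, it uses three letters with probability about $0.10$ and two letters otherwise.

The table compares worst-case variances at this level and at two others.

\begin{center}
\begin{tabular}{c|cccc}
$\eps$ & two-point \cite{DJW} & hybrid \cite{Wang} & $V_1(\eps)$ & $V(\eps)$\\\hline
$1/2$ & $16.671$ & $16.671$ & $16.003$ & $16.003$\\
$1$ & $4.683$ & $4.289$ & $4.011$ & $3.991$\\
$\log4$ & $2.778$ & $2.222$ & $2.103$ & $2.012$
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AFT} H. Asi, V. Feldman and K. Talwar, \emph{Optimal algorithms for mean estimation under local differential privacy}, Proc. ICML, 2022.
\bibitem{BMV} R. Ben-Basat, M. Mitzenmacher and S. Vargaftik, \emph{How to send a real number using a single bit (and some shared randomness)}, Proc. ICALP, 2021.
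\bibitem{CGR} K. Chaudhuri, C. Guo and M. Rabbat, \emph{Privacy-aware compression for federated data analysis}, Proc. UAI, 2022.
\bibitem{DJW} J. C. Duchi, M. I. Jordan and M. J. Wainwright, \emph{Minimax optimal procedures for locally private estimation}, J. Amer. Statist. Assoc. \textbf{113} (2018), 182--201.
\bibitem{DR} J. Duchi and R. Rogers, \emph{Lower bounds for locally private estimation via communication complexity}, Proc. COLT, 2019.
\bibitem{GM} K. S. T. Gad and P. Matom\"aki, \emph{Optimal variance stopping with linear diffusions}, Stochastic Process. Appl. \textbf{130} (2020), 2349--2383.
\bibitem{GNCI} E. Ghazi, J. Nasser, F. Calmon and I. Issa, \emph{Sort, partition, randomize: optimal binary hypothesis testing under local differential privacy}, arXiv:2606.07443, 2026.
\bibitem{HL} J. L. Hodges and E. L. Lehmann, \emph{Some applications of the Cram\'er--Rao inequality}, Proc. Second Berkeley Symp. Math. Statist. Probab., 1951, 13--22.
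\bibitem{Jones} M. C. Jones, \emph{Student's simplest distribution}, The Statistician \textbf{51} (2002), 41--49.
\bibitem{KOV} P. Kairouz, S. Oh and P. Viswanath, \emph{Extremal mechanisms for local differential privacy}, J. Mach. Learn. Res. \textbf{17} (2016).
\bibitem{Li} Z. Li, T. Wang, M. Lopuha\"a-Zwakenberg, N. Li and B. \v{S}kori\'c, \emph{Estimating numerical distributions under local differential privacy}, Proc. SIGMOD, 2020.
\bibitem{Roberts} L. G. Roberts, \emph{Picture coding using pseudo-random noise}, IRE Trans. Inform. Theory \textbf{8} (1962), 145--154.
\bibitem{Scarf} H. Scarf, \emph{A min-max solution of an inventory problem}, Studies in the Mathematical Theory of Inventory and Production, Stanford University Press, 1958.
\bibitem{Wang} N. Wang, X. Xiao, Y. Yang, J. Zhao, S. C. Hui, H. Shin, J. Shin and G. Yu, \emph{Collecting and analyzing multidimensional data with local differential privacy}, Proc. ICDE, 2019.
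\bibitem{Warner} S. L. Warner, \emph{Randomized response: a survey technique for eliminating evasive answer bias}, J. Amer. Statist. Assoc. \textbf{60} (1965), 63--69.
\bibitem{Zhao} Y. Zhao, J. Zhao, M. Yang, T. Wang, N. Wang, L. Lyu, D. Niyato and K.-Y. Lam, \emph{Local differential privacy-based federated learning for Internet of Things}, IEEE Internet Things J. \textbf{8} (2021).
\bibitem{Zheng} Y. Zheng, S. Mishra and Y. Hu, \emph{Optimal piecewise-based mechanism for collecting bounded numerical data under local differential privacy}, Proc. Priv. Enhancing Technol., 2025.
\end{thebibliography}

\end{document}
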